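\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm v}
\newcommand{\divQ}{\operatorname{div}_Q}
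\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\title[A sharp stability criterion for minimal foliations]
{A Sharp Stability Criterion for Minimal Foliations\\ in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which affine foliations of the flat torus $\T^N$ persist as minimal foliations under $C^r$-small perturbations of the metric. Let $P$ be an $m$-plane, and let $\delta(K)$ be the length of the shortest projection to $P$ of a nonzero integer vector of length at most $K$. For every $r>2$, the foliation parallel to $P$ is stable, with a conjugacy $C^1$-close to the identity, if and only if $\sum_k2^{-k(r-2)}\delta(2^k)^{-2}<\infty$. Hence the Diophantine condition in the stability theorems of Moser and Nguyen is necessary, and almost every plane is stable exactly when $r>2N/m$. The perturbed foliation is calibrated and unique. Below the critical regularity, a generic metric has no bi-Lipschitz conjugate foliation by area-minimizing leaves, and for almost every plane gaps open under small smooth perturbations. The proof uses a Kolmogorov normal form modulo closed forms.
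\end{abstract}

\maketitle

\section{Introduction}

Let $g_0$ be the Euclidean metric on $\T^N=\R^N/\Z^N$. Fix an $m$-plane $P\subset\R^N$ with $1\le m<N$, and put $Q=P^\perp$ and $q=N-m$. The translates of $P$ form a minimal foliation $\cF_P$ of $(\T^N,g_0)$. We ask for which planes, and in which topologies on the space of metrics, this foliation survives a perturbation.

Moser \cite{Moser88} proved that a Diophantine foliation by hyperplanes survives small smooth perturbations. Nguyen \cite{Nguyen} recently extended this to every codimension and showed that the perturbed foliation is calibrated. His proof goes through Hamilton's implicit function theorem. It requires the perturbation to be smooth and small in a Sobolev norm $H^{r_0}$ whose index is not made explicit, and it does not decide whether the Diophantine condition is needed. In the opposite direction, Bangert \cite{Bangert} produced gaps in codimension one by large perturbations.

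Much more is known for $m=1$, where the problem belongs to KAM theory. An invariant torus with Diophantine exponent $\tau$ persists under $C^r$-small perturbations for $r>2\tau+2$, by work of P\"oschel \cite{Poschel} and Salamon \cite{Salamon}. For $\tau=N-1$, a Dini condition on the derivatives of order $2N$ suffices \cite{Albrecht,Paulusch}. The exponent cannot be lowered, by Herman \cite{Herman}, Cheng and Wang \cite{ChengWang} and Wang \cite{Wang}. Liouville frequencies are destroyed by $C^\infty$-small perturbations \cite{Mather,Wang}; see \cite{MramorRink} for one-dimensional lattice problems. The variational arguments in these papers use the one-dimensional structure of orbits.

In this paper we give a necessary and sufficient condition for stability, for all $m$, $N$ and $r>2$. For $u\in C^1(\T^N;Q)$ write $\Phi_u(z)=z+u(z)$. Every diffeomorphism $C^1$-close to the identity takes this form after a reparametrization along the leaves of $\cF_P$. A submanifold is \emph{minimal} if it is stationary for area. A foliation is \emph{area-minimizing} if the compact pieces of its lifted leaves minimize mass among integral currents with the same boundary. For $2<r<\infty$, $C^r$ denotes the H\"older space, which is replaced by the Zygmund space when $r$ is an integer.

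\begin{Def}
Let $2<r\le\infty$. The foliation $\cF_P$ is \emph{$C^r$-stable} if for every $\eta>0$ there is a $C^r$-neighborhood of $g_0$ in which every metric $g$ admits $u\in C^1(\T^N;Q)$ with $\|u\|_{C^1}<\eta$ such that all leaves of $\Phi_u(\cF_P)$ are minimal for $g$.
\end{Def}

Let $\xi_P$ and $\xi_Q$ be the orthogonal projections of $\xi\in\R^N$. Set
\[
 \delta(K)=\min\{|\xi_P|:\xi\in\Z^N,\ 0<|\xi|\le K\},\qquad
 s_k=\frac{2^{-k(r-2)}}{\delta(2^k)^2},\qquad
 S_r(P)=\sum_{k\ge0}s_k\in[1,\infty].
\]
Our main result is the following.

\begin{Th}\label{thm:main}
Let $2<r<\infty$. Then $\cF_P$ is $C^r$-stable if and only if $S_r(P)<\infty$. More precisely:
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are $c,C>0$, depending only on $N$ and $r$, with the following property. If $S_r(P)<\infty$ and $S_r(P)\|g-g_0\|_{C^r}\le c$, then there is $u\in C^1(\T^N;Q)$ of zero average such that $\Phi_u(\cF_P)$ is minimal for $g$ and
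\[
 \|u\|_{C^1}\le C\,S_r(P)\,\|g-g_0\|_{C^r}.
\]
If $g$ is smooth, then so is $u$.
\item If $S_r(P)=\infty$, then there are $\eta>0$ and real-analytic metrics, conformal to $g_0$ and arbitrarily close to it in $C^r$, for which no $\Phi_u(\cF_P)$ with $\|u\|_{C^1}<\eta$ is minimal.
\end{enumerate}
\end{Th}

The calibration of \cite{Nguyen} exists on this whole neighborhood. Uniqueness, proved there in a high Sobolev norm, holds in a fixed $C^1$-ball, and globally among area-minimizing foliations.

\begin{Th}\label{thm:calibrated}
In Theorem~\ref{thm:main}\textup{(i)}, the foliation $\Phi_u(\cF_P)$ is calibrated by a continuous closed form, which is smooth if $g$ is smooth. There is $c_0=c_0(N)>0$ such that $u$ is the only $C^1$ solution of zero average with $\|\nabla u\|_\infty\le c_0$. Moreover, $\Phi_u(\cF_P)$ is the only area-minimizing foliation of the form $\Psi(\cF_P)$ with $\Psi$ a bi-Lipschitz homeomorphism homotopic to the identity.
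\end{Th}

Let $\tau(P)$ be the infimum of the $\tau$ with $\inf_{\xi\in\Z^N\setminus\{0\}}|\xi|^\tau|\xi_P|>0$. The plane is \emph{Diophantine} if $\tau(P)<\infty$. Note that
\begin{equation}\label{eq:bounded}
 \sup_ks_k<\infty\quad\Longleftrightarrow\quad\inf_{\xi\in\Z^N\setminus\{0\}}|\xi|^{(r-2)/2}|\xi_P|>0 .
\end{equation}
Minkowski's theorem gives $\delta(K)\le CK^{-q/m}$, and the Borel--Cantelli lemma gives $\tau(P)=q/m$ for almost every $P$. Since $2+2q/m=2N/m$, Theorem~\ref{thm:main} has the following consequence.

\begin{Cor}\label{cor:exponent}
The foliation $\cF_P$ is $C^r$-stable for $r>2\tau(P)+2$ and is not $C^r$-stable for $2<r<2\tau(P)+2$. It is $C^\infty$-stable if and only if $P$ is Diophantine. No plane is $C^{2N/m}$-stable, and almost every plane is $C^r$-stable for all $r>2N/m$.
\end{Cor}

For example, almost every foliation by hyperplanes needs just more than $2+2/m$ derivatives. The next two theorems show that the critical exponent is not an artifact of asking for a conjugacy $C^1$-close to the identity.

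\begin{Th}\label{thm:generic}
Suppose that $2<r<2\tau(P)+2$, or that $r=\infty$ and $P$ is not Diophantine. Then a Baire-generic $C^r$ metric on $\T^N$ admits no area-minimizing foliation $\Psi(\cF_P)$ with $\Psi$ a bi-Lipschitz homeomorphism.
\end{Th}

\begin{Th}\label{thm:gap}
Suppose that $2<r<2+2/\tau(P^\perp)$; for almost every $P$ this is the range $2<r<2N/m$. Then there are $c_1>0$ and smooth metrics, arbitrarily close to $g_0$ in $C^r$, for which no smooth $f:P\to Q$ with $f(0)=0$, $|f|\le1$ and $|Df|\le c_1$ has an area-minimizing graph.
\end{Th}

For these metrics the area-minimizing graphs near the leaves of $\cF_P$ miss a point. They therefore cannot form even a continuous foliation.

\begin{Rem}
The definition of stability in \cite{Nguyen} asks only for a smooth conjugacy, although the theorem there produces one close to the identity. In codimension one every smooth minimal foliation conjugate to $\cF_P$ is calibrated. So Theorem~\ref{thm:generic} shows that Moser's Diophantine condition is necessary in this weaker sense too. In higher codimension we do not exclude foliations that are both non-minimizing and far from $\cF_P$.
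\end{Rem}

\begin{Rem}
For $m=1$, the exponent $2\tau(P)+2$ is known from the works cited above, and \cite{ChengWang,Wang} give stronger forms of Theorem~\ref{thm:gap}. The exact criterion of Theorem~\ref{thm:main} appears to be new even then. We do not decide whether a merely continuous foliation persists at the critical exponent. Nor do we reprove the smooth tame dependence on $g$ obtained in \cite{Nguyen}. By uniqueness, the two solutions agree for $g$ near $g_0$ in $C^\infty$.
\end{Rem}

\medskip
\noindent\textbf{Sketch of the proof.}
We look for a diffeomorphism and a closed $m$-form such that, after pulling back, the area integrand minus the form vanishes to second order at $P$. This is a version of Kolmogorov's normal form \cite{Kolmogorov} in which the generating function is replaced by a calibration. We reach it by Newton's method combined with Moser's analytic smoothing \cite{Moser70}, keeping the estimates scale invariant as in \cite{Albrecht,Paulusch}. The skew potential that absorbs the divergence-free part of the error is taken from \cite{Nguyen}.

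For $m\ge2$ the linearized equation is a leafwise elliptic system with variable coefficients, and it cannot be solved in the supremum norm without loss. We solve it in $L^{4m}(\T^N)$. We then return to the supremum norm by a Sobolev inequality that costs exactly one small divisor, extending R\"ussmann's estimate \cite{Russmann}.

For necessity we run the same iteration. At each scale we insert a resonant wave in the current coordinates, so that the distortions add up at one point. A relabelling identity shows that no other solution is available. Theorem~\ref{thm:generic} follows by averaging competitors over the phase of a resonance. Theorem~\ref{thm:gap} follows by blowing up a long thin bump.
\medskip

Section~\ref{sec:divisors} contains the small-divisor estimates. Section~\ref{sec:geometry} shows that the normal form implies calibration and uniqueness, and Section~\ref{sec:normal} constructs it. Theorems~\ref{thm:main} and~\ref{thm:calibrated} are proved in Section~\ref{sec:proofs}, and Theorems~\ref{thm:generic} and~\ref{thm:gap} in Section~\ref{sec:nonexistence}.

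\section{Small divisors along the leaves}\label{sec:divisors}

Until the end of Section~\ref{sec:proofs}, the constants $c$ and $C$ depend only on $N$ and $r$. Fix an orthonormal basis $e_1,\dots,e_m$ of $P$. We write $D_i=\partial_{e_i}$ and $D=(D_1,\dots,D_m)$. The derivative along $Q$ is $\partial$, and the full derivative is $\nabla$. Put $\sigma_k=2^{-k}$.

\subsection{Norms}
Let $f=\sum_{k\ge0}\Pi_kf$ be a Littlewood--Paley decomposition, with $\Pi_kf$ a trigonometric polynomial of degree at most $2^{k+1}$. We use the norm $\|f\|_{C^r}=\sup_k2^{kr}\|\Pi_kf\|_\infty$. We recall the standard fact that
\begin{equation}\label{eq:bernstein}
 \|\nabla^jf_k\|_\infty\le\eps\sigma_k^{r-j}\ \text{ for all }k\text{ and }0\le j\le r+1
 \quad\Longrightarrow\quad\Bigl\|\sum_kf_k\Bigr\|_{C^r}\le C\eps .
\end{equation}

For $f$ holomorphic on $U_\sigma=\{z\in\mathbb C^N/\Z^N:|\operatorname{Im}z|<\sigma\}$, set
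\[
 |f|_\sigma=\sup_{U_\sigma}|f|,\qquad \|f\|_{\ell,\sigma}=\sup_{|y|<\sigma}\|f(\cdot+iy)\|_{L^\ell(\T^N)}.
\]
All holomorphic objects in the iteration are real at real points. Cauchy's estimates hold in each of these norms. Summing the Taylor series, we get
\begin{equation}\label{eq:compose}
 \|f\circ(\Id+w)-f\|_{\ell,\sigma/2}\le C\sigma^{-1}|w|_{\sigma/2}\,\|f\|_{\ell,0.6\sigma}
 \qquad\text{if }|w|_{\sigma/2}\le c\sigma .
\end{equation}

\subsection{The leafwise inverse}
Assume that $\sup_ks_k<\infty$. For $0<\sigma\le1$ define
\[
 R(\sigma)=\sup_{K\ge1/\sigma}\frac{(\sigma K)^{-r}}{\delta(K)}\in[1,\infty),\qquad
 \rho(\sigma)=\frac{\sigma}{R(\sigma)},\qquad \rho_k=\rho(\sigma_k).
\]
Thus $R(\sigma)$ is the length along a leaf that corresponds to the transverse scale $\sigma$, and $\rho(\sigma)$ is the corresponding slope. Directly from the definition,
\begin{equation}\label{eq:rho}
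 \rho(\sigma)\le\sigma,\qquad \rho(\sigma/2)\ge2^{-r-1}\rho(\sigma),\qquad
 \frac{\sigma_k^r}{\rho_k^2}\le C\sum_{j\ge k}2^{-(r+2)(j-k)}s_j .
\end{equation}
Let $\Delta_P=\sum_iD_i^2$. Its inverse is defined by Fourier series and is set to zero on constants. Put
\[
 G_i=D_i\Delta_P^{-1},\qquad \cR_{ij}=D_iG_j .
\]

\begin{Lemma}\label{lem:divisors}
We have $\|\cR_{ij}f\|_{4m,\sigma}\le C\|f\|_{4m,\sigma}$. If $0<\sigma'\le\sigma''-\sigma/10$, then
\[
 |G_if|_{\sigma'}\le C\,R(\sigma)\,\|f\|_{2m,\sigma''}.
\]
\end{Lemma}

\begin{proof}
By transference \cite{CoifmanWeiss}, convolution along $P$ with a kernel in $L^1(P)$ has norm on $L^\ell(\T^N)$ at most its norm on $L^\ell(P)$. On a given trigonometric polynomial, $\cR_{ij}$ agrees with such a convolution, obtained by cutting off the symbol $\xi_i\xi_j/|\xi_P|^2$ near zero and infinity. Mikhlin's theorem bounds these convolutions uniformly. This proves the first estimate on each torus $\T^N+iy$.

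For the second, let $f$ first be a trigonometric polynomial of degree at most $K$, and put $\delta=\delta(2mK)$. Let $\chi\in C_c^\infty(P)$ equal one near the origin and be supported in the open unit ball. Let $\kappa$ be the function on $P$ with
\[
 \widehat\kappa(\zeta)=(1-\chi(\zeta))\frac{\zeta_i}{2\pi\sqrt{-1}\,|\zeta|^2}.
\]
It is $O(|x|^{1-m})$ near the origin and decreases rapidly at infinity. Every nonzero frequency of $f$ has $|\xi_P|\ge\delta$, so
\[
 G_if(z)=\delta^{-1}\int_P\kappa(x)f(z-x/\delta)\,dx .
\]
Choose $\phi\ne0$ with $\widehat\phi\in C_c^\infty(B_{1/2})$, and let $\psi=|\phi|^2*(1+|x|)^{-m-1}$. Then $\psi$ is integrable, $\psi\ge c(1+|x|)^{-m-1}$, and $\widehat\psi$ is supported in the open unit ball. The function $\kappa\psi^{-1/2m}$ lies in $L^{2m/(2m-1)}(P)$. H\"older's inequality gives
\[
 |G_if(z)|^{2m}\le C\delta^{-2m}\int_P\psi(x)|f(z-x/\delta)|^{2m}\,dx .
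\]
Now $|f|^{2m}$ is a trigonometric polynomial of degree at most $2mK$, so the last integral annihilates all its nonconstant modes. Hence
\begin{equation}\label{eq:sobolev}
 \|G_if\|_\infty\le C\,\delta(2mK)^{-1}\|f\|_{L^{2m}(\T^N)} .
\end{equation}

For holomorphic $f$ and $|y|<\sigma'$, decompose $f(\cdot+iy)$ into Littlewood--Paley pieces $f_j$, $j\ge0$, of degree at most $2^{j+1}/\sigma$. Cauchy's estimates give $\|f_j\|_{L^{2m}}\le C2^{-j(r+1)}\|f\|_{2m,\sigma''}$. Also $\delta(2m2^{j+1}/\sigma)^{-1}\le C2^{jr}R(\sigma)$. Apply \eqref{eq:sobolev} to each piece and sum over $j$.
\end{proof}

\section{Geometric formulation and the normal form}\label{sec:geometry}

\subsection{Lagrangians and closed forms}
A \emph{Lagrangian} is a function $L(z,p)$ of $z\in\T^N$ and $p=(p_1,\dots,p_m)\in\Hom(P,Q)$. Put $\zeta(p)=(e_1+p_1)\wedge\dots\wedge(e_m+p_m)$. A metric $g$ and an $m$-form $\omega$ define the Lagrangians
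\[
 L_g(z,p)=|\zeta(p)|_{g(z)},\qquad L_\omega(z,p)=\omega_z(\zeta(p)).
\]
We write
\[
 \cJ(p)=L_{g_0}(z,p)=\sqrt{\det(I+p^Tp)}=1+\tfrac12|p|^2+O(|p|^4).
\]
The form $\vol=dx^1\wedge\dots\wedge dx^m$ dual to $e_1,\dots,e_m$ has $L_\vol=1$. For $u\in C^1(\T^N;Q)$, set $J_u=I+\partial u$ and
\[
 \Phi_u^*L(z,p)=L\bigl(\Phi_u(z),Du(z)+J_u(z)p\bigr).
\]
This agrees with the pullback of metrics and of forms.

A continuous form is called \emph{closed} if it is a uniform limit of smooth closed forms. This property is preserved by $C^1$ pullbacks. For closed $\omega$, the integral $\int_{\T^N}\Psi^*\omega(e_1,\dots,e_m)\,dz$ takes the same value for all Lipschitz maps $\Psi$ homotopic to the identity. For such $\Psi$ define the mean area
\[
 \cA_g(\Psi)=\int_{\T^N}|D_1\Psi\wedge\dots\wedge D_m\Psi|_{g(\Psi(z))}\,dz .
\]

\begin{Lemma}\label{lem:meanarea}
If $\Psi$ is a bi-Lipschitz homeomorphism homotopic to the identity and $\Psi(\cF_P)$ is area-minimizing, then $\Psi$ minimizes $\cA_g$.
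\end{Lemma}

\begin{proof}
Let $\Psi'$ be a competitor. The lifts of $\Psi$ and $\Psi'$ differ by a bounded Lipschitz map. On the ball of radius $T$ about $z$ in $z+P$, replace $\Psi$ by $\Psi'$, interpolating linearly in a boundary layer of width one. This layer has area $O(T^{m-1})$. Compare the areas, integrate over $z\in\T^N$, divide by $T^m$, and let $T\to\infty$.
\end{proof}

\subsection{Transverse relabelling}
Let $L$ and $L_p$ be continuous, and let $\psi\in C^1(\T^N;Q)$. A change of variables gives
\[
 \frac d{dt}\Big|_{t=0}\int_{\T^N}\Phi_{t\psi}^*L(z,0)\,dz
 =\int_{\T^N}\bigl(L_p(z,0)\cdot D\psi-L(z,0)\divQ\psi\bigr)\,dz=:\cI(L;\psi).
\]
In particular, $\cI(L_\omega;\psi)=0$ for closed $\omega$. The next lemma is a weak form of the conservation law used in \cite[Section~4]{Nguyen}.

\begin{Lemma}\label{lem:noether}
Let $g\in C^2$ and $u\in C^1(\T^N;Q)$, with $\|g-g_0\|_\infty$ and $\|\nabla u\|_\infty$ smaller than a constant depending only on $N$. If $\Phi_u(\cF_P)$ is minimal, then $\cI(\Phi_u^*L_g;\psi)=0$ for all $\psi\in C^1(\T^N;Q)$.
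\end{Lemma}

\begin{proof}
Write $L=L_g$, and let $[u]$ denote evaluation at $(\Phi_u,Du)$. Integrating the first variation over the leaves, with a partition of unity, gives
\begin{equation}\label{eq:weak}
 \int_{\T^N}\bigl(\partial L[u]\cdot\varphi+L_p[u]\cdot D\varphi\bigr)\,dz=0,\qquad\varphi\in C^1(\T^N;Q).
\end{equation}
For $n\in Q$, the map $u_t=tn+u(\cdot+tn)$ describes the same foliation, so it also satisfies \eqref{eq:weak}. Put $v=u_t-u$. Then $v/t\to J_un$ uniformly. Subtract the two equations and take $\varphi=v$. Since $L$ is $C^2$ and uniformly convex in $p$ near zero, we get $\|Dv\|_{L^2}=O(t)$.

For $f\in C^1(\T^N)$, Taylor's formula and \eqref{eq:weak} with $\varphi=fv$ now give
\[
 \int\bigl(f(\cdot-tn)-f\bigr)L[u]=\int f\bigl(L[u_t]-L[u]\bigr)=-\sum_i\int D_if\;L_{p_i}[u]\cdot v+O(t^2).
\]
Dividing by $t$ and letting $t\to0$ proves the claim for $\psi=fn$. The general case follows by linearity.
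\end{proof}

\subsection{Consequences of the normal form}

\begin{Prop}\label{prop:rigid}
There is $c_0=c_0(N)>0$ with the following property. Assume that $\xi_P\ne0$ for all $\xi\in\Z^N\setminus\{0\}$. Let $g\in C^2$, let $u\in C^1(\T^N;Q)$, and let $\Omega$ be a continuous closed $m$-form. Suppose that $\|g-g_0\|_\infty$, $\|\nabla u\|_\infty$ and $\|\Omega-\vol\|_\infty$ are at most $c_0$, and that $\cQ=\Phi_u^*(L_g-L_\Omega)$ satisfies
\begin{equation}\label{eq:normal}
 \cQ(z,0)=0,\qquad\cQ_p(z,0)=0\qquad\text{for all }z.
\end{equation}
Then the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The form $\Omega$ calibrates $\Phi_u(\cF_P)$, which is therefore area-minimizing.
\item If $\Phi_{u'}(\cF_P)$ is minimal and $\|\nabla u'\|_\infty\le c_0$, then $u'=y+u(\cdot+y)$ for some $y\in Q$.
\item If $\Psi$ is as in Lemma~\ref{lem:meanarea}, then $\Psi(\cF_P)=\Phi_u(\cF_P)$.
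\end{enumerate}
\end{Prop}

\begin{proof}
(i) Fix $p_0>0$ such that $|\cJ_{pp}-I|\le1/8$ for $|p|\le p_0$. For $c_0$ small we have $|\cQ_{pp}-I|\le1/4$ there. By \eqref{eq:normal},
\begin{equation}\label{eq:convex}
 \tfrac14|p|^2\le\cQ(z,p)\le|p|^2,\qquad|\cQ_p(z,p)-p|\le\tfrac14|p|\qquad(|p|\le p_0).
\end{equation}
So $\Phi_u^*\Omega(\zeta)\le|\zeta|_{\Phi_u^*g}$ for $\zeta=\zeta(p)$ with $|p|\le p_0$, with equality only at $p=0$. Every simple $m$-vector that is not a nonnegative multiple of one of these satisfies $\vol(\zeta)\le(1-c)|\zeta|_{g_0}$. For such $\zeta$ the inequality is strict once $c_0$ is small. Thus $\Omega$ has comass one and calibrates exactly the tangent planes of the foliation. The usual argument \cite{HarveyLawson}, with $\Omega$ approximated by smooth closed forms, shows that the leaves minimize area.

(ii) Write $\Phi_{u'}=\Phi_u\circ\Phi_v$. Then $v\in C^1(\T^N;Q)$ and $\|\nabla v\|_\infty\le Cc_0$. Apply Lemma~\ref{lem:noether} to $u'$ with $\psi=v$. Since $\Phi_{u'}^*\Omega$ is closed,
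\[
 0=\cI(\Phi_v^*\cQ;v)=\int\bigl(\cQ_p(\Phi_v,Dv)\cdot J_vDv-\cQ(\Phi_v,Dv)\divQ v\bigr)\ge\frac12\int|Dv|^2,
\]
by \eqref{eq:convex}. The leaves of $\cF_P$ are dense, so $v$ is constant.

(iii) By Lemma~\ref{lem:meanarea} and (i),
\[
 \cA_g(\Psi)\le\cA_g(\Phi_u)=\int\Phi_u^*\Omega(e_1,\dots,e_m)=\int\Psi^*\Omega(e_1,\dots,e_m)\le\cA_g(\Psi).
\]
Hence $D_1\Psi\wedge\dots\wedge D_m\Psi$ is calibrated almost everywhere. This means that the $Q$-component of the lift of $\Phi_u^{-1}\circ\Psi$ is constant along $P$. The two foliations therefore coincide.
\end{proof}

\section{Construction of the normal form}\label{sec:normal}

Throughout this section $\sup_ks_k<\infty$.

\subsection{The Newton step}
For a holomorphic Lagrangian on the strip $U_\sigma$, write
\[
 a=L(\cdot,0),\qquad b=L_p(\cdot,0),\qquad A=I+E=L_{pp}(\cdot,0).
\]
We measure the failure of \eqref{eq:normal} by
\[
 \vt_\sigma(a,b)=\rho(\sigma)^{-2}\|a\|_{2m,\sigma}+\rho(\sigma)^{-1}\|b\|_{4m,\sigma}.
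\]
We also use the linear operator $\cW(a,b)=\Delta_P^{-1}\partial a-\sum_iG_ib_i$. It solves the linearized equation when $E=0$.

\begin{Lemma}\label{lem:step}
Let $0<\sigma\le1$ and $\frac1{16}\le\lambda\le\frac18$. Let $L$ be holomorphic on $U_\sigma\times\{|p|<\lambda\}$ with $|L|\le1$. Put $\vt=\vt_\sigma(a,b)$, and assume $\vt+|E|_\sigma\le c$. Then there are a $Q$-valued map $w$ and a closed $m$-form $\omega$, holomorphic on $U_{0.6\sigma}$, with
\[
 \sigma^{-1}|w|_{0.6\sigma}+|\nabla w|_{0.6\sigma}+|\omega|_{0.6\sigma}\le C\vt,
\]
such that $L^+=\Phi_w^*(L-L_\omega)$ is holomorphic on $U_{\sigma/2}\times\{|p|<\lambda-C\vt\}$ and
\[
 \sup|L^+|\le\sup|L|+C\vt,\qquad|E^+|_{\sigma/2}\le|E|_\sigma+C\vt,\qquad\vt_{\sigma/2}(a^+,b^+)\le C\vt^2 .
\]
Moreover, for every holomorphic pair $(a',b')$,
\begin{equation}\label{eq:linear}
 |\nabla w-\nabla\cW(a',b')|_{\sigma/2}\le C|E|_\sigma\vt+C\vt_\sigma(a-a',b-b').
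\end{equation}
\end{Lemma}

\begin{proof}
Write $R=R(\sigma)$ and $\rho=\rho(\sigma)$, so that $R\rho=\sigma$. A bar denotes the average over $\T^N$.

\emph{The linear equations.} Put $X_i=G_ia$ and $\widetilde b_i=b_i-\partial X_i$. Then $\sum_iD_iX_i=a-\bar a$. Lemma~\ref{lem:divisors} and Cauchy's estimate give
\[
 |X|_{0.9\sigma}\le C\vt\rho\sigma,\qquad\|\widetilde b\|_{4m,0.8\sigma}\le C\vt\rho .
\]
Since $|E|_\sigma$ is small, a Neumann series solves
\[
 F=-\cR(\widetilde b+EF),\qquad\|F\|_{4m,0.8\sigma}\le C\vt\rho,
\]
where $(\cR f)_i=\sum_j\cR_{ij}f_j$. Define
\[
 w=-\sum_iG_i(\widetilde b+EF)_i,\qquad Y=\widetilde b+AF,\qquad\Theta_{ij}=G_iY_j-G_jY_i .
\]
Then $Dw=F$ and $Y=(1-\cR)(\widetilde b+EF)$. It follows that $\sum_iD_iY_i=0$, and so $\sum_iD_i\Theta_{ij}=Y_j-\bar Y_j$. By Lemma~\ref{lem:divisors},
\[
 |w|_{0.7\sigma}+|\Theta|_{0.7\sigma}\le CR\vt\rho=C\vt\sigma .
\]
In particular, $|\nabla w|$, $|\nabla\Theta|$ and $|F|$ are at most $C\vt$ on $U_{0.6\sigma}$.

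Since $\sum_iG_i^2=\Delta_P^{-1}$, we have $w=\cW(a,b)-\sum_iG_i(EF)_i$. The same estimates give $|\nabla\cW(a',b')|_{\sigma/2}\le C\vt_\sigma(a',b')$ for every pair, and they bound the gradient of the last sum by $C|E|_\sigma\vt$. This proves \eqref{eq:linear}.

\emph{The closed form.} Let $\vol_i=\iota_{e_i}\vol$ and $\vol_{ij}=\iota_{e_j}\vol_i$. Let $dy$ be the projection to $Q$, viewed as a $Q$-valued one-form. Set
\[
 \omega=\bar a\,\vol+\sum_j(\bar Y_j\cdot dy)\wedge\vol_j
 +d\Bigl(\sum_iX_i\vol_i+\frac12\sum_{i,j}(\Theta_{ij}\cdot dy)\wedge\vol_{ij}\Bigr).
\]
Then $|\omega|_{0.6\sigma}\le C\vt$. On an affine graph of slope $p$, the form in parentheses restricts to $\sum_i(X_i+\sum_j\Theta_{ij}\cdot p_j)\vol_i$. Differentiating along that graph gives
\[
 L_\omega(z,p)=a+\sum_i(\partial X_i+Y_i)\cdot p_i+\sum_{i,j}(\partial\Theta_{ij}\,p_i)\cdot p_j .
\]
Consequently $L'=L-L_\omega$ has the expansion
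\[
 L'(z,p)=-AF\cdot p+\tfrac12A'p\cdot p+O(|p|^3),\qquad|A'-A|_{0.6\sigma}\le C\vt .
\]
Its third $p$-derivatives are bounded by $C$ for $|p|\le1/32$.

\emph{The new error.} We have $L^+(z,p)=L'(\Phi_w(z),F(z)+J_w(z)p)$. The claims about its domain, its size and $E^+$ follow from $|F|+|J_w-I|\le C\vt$. On $U_{\sigma/2}$, Taylor's formula gives
\begin{align*}
 |a^+|&\le C|F\circ\Phi_w|\,|F|+C|F|^2,\\
 |b^+|&\le C|F\circ\Phi_w-F|+C\vt|F|+C|F|^2 .
\end{align*}
Use \eqref{eq:compose} and H\"older's inequality, and in the second line also $|F|\le C\vt$. We obtain $\|a^+\|_{2m,\sigma/2}\le C\vt^2\rho^2$ and $\|b^+\|_{4m,\sigma/2}\le C\vt^2\rho$. By \eqref{eq:rho}, this is the asserted quadratic bound.
\end{proof}

\subsection{The iteration}
We introduce the perturbation one scale at a time, and we allow each piece to depend on the coordinates constructed so far. Start with
\[
 \Phi_0=\Id,\qquad\Omega_0=\vol,\qquad g^{(-1)}=g_0,\qquad L_{-1}^+=\cJ-1 .
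\]
At stage $k\ge0$, the map $\Phi_k=\Id+u_k$ is known. We choose a smooth metric $g^{(k)}$ such that
\[
 H_k=\Phi_k^*\bigl(L_{g^{(k)}}-L_{g^{(k-1)}}\bigr)
\]
extends holomorphically to $U_{\sigma_k}\times\{|p|<1/8\}$ and satisfies there
\begin{equation}\label{eq:input}
 |H_k|\le\mu_k\rho_k^2 .
\end{equation}
We apply Lemma~\ref{lem:step} to $L_k=L_{k-1}^++H_k$ on $U_{\sigma_k}$, and call the resulting objects $a_k,b_k,E_k,\vt_k,w_k,\omega_k$. Then we set
\[
 \Phi_{k+1}=\Phi_k\circ\Phi_{w_k},\qquad\Omega_{k+1}=\Omega_k+(\Phi_k^{-1})^*\omega_k .
\]

\begin{Prop}\label{prop:iteration}
If $\sum_k\mu_k\le\eta\le c$, then every stage can be carried out, and
\begin{equation}\label{eq:bounds}
 \sum_k\vt_k\le C\eta,\qquad|E_k|_{\sigma_k}+|\nabla u_k|_{\sigma_k}\le C\eta .
\end{equation}
The bound on $u_k$ depends only on the choices made before stage $k$. The sequence $u_k$ converges in $C^1$ to some $u$, and $\Omega_k$ converges uniformly to a closed form $\Omega$, with
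\[
 \|u\|_{C^1}+\|\Omega-\vol\|_\infty\le C\eta .
\]
If $g^{(k)}\to g$ uniformly, then \eqref{eq:normal} holds. If $\mu_k=O(2^{-kn})$ for every $n$, then $u$ and $\Omega$ are smooth.
\end{Prop}

\begin{proof}
The Lagrangian $\cJ-1$ has $a=b=E=0$ and is bounded by $1/2$ for complex $|p|<1/8$. By Cauchy's estimate in $p$, adding $H_k$ changes $\vt$, $|E|$ and $\sup|L|$ by at most $C\mu_k$. Thus
\begin{equation}\label{eq:recursion}
 \vt_k\le C\vt_{k-1}^2+C\mu_k,\qquad\vt_{-1}=0,
\end{equation}
as long as Lemma~\ref{lem:step} applies. For small $\eta$, induction gives $\sum_{j\le k}\vt_j\le C\eta$. The accumulated changes of $|E|$, of $\sup|L|$ and of the radius $\lambda$ are then at most $C\eta$. So the lemma applies at every stage.

From $u_{k+1}=w_k+u_k\circ\Phi_{w_k}$ we get
\[
 1+|\nabla u_{k+1}|_{\sigma_{k+1}}\le(1+C\vt_k)(1+|\nabla u_k|_{\sigma_k}),\qquad
 |u_{k+1}-u_k|_{\sigma_{k+1}}\le C\vt_k\sigma_k .
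\]
This proves \eqref{eq:bounds}. On the real torus, Cauchy's estimates give
\begin{equation}\label{eq:increments}
 \|\nabla^j(u_{k+1}-u_k)\|_\infty\le C_j\vt_k\sigma_k^{1-j}.
\end{equation}
Hence $u_k$ converges in $C^1$. Also $\|\Omega_{k+1}-\Omega_k\|_\infty\le C\vt_k$, so $\Omega_k$ converges uniformly.

By induction, $L_k=\Phi_k^*(L_{g^{(k)}}-L_{\Omega_k})$ at real points. So $a_k$ and $b_k$ converge uniformly to $\cQ(\cdot,0)$ and $\cQ_p(\cdot,0)$. They also tend to zero in $L^{2m}$, which proves \eqref{eq:normal}.

If $\mu_k$ decreases faster than every power of $2^{-k}$, then so does $\vt_k$, by \eqref{eq:recursion} and $\vt_k\to0$. Then \eqref{eq:increments} shows that $u_k$ converges in $C^\infty$. Cauchy's estimates for $\omega_k$ give the same for $\Omega_k$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:calibrated}}
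Let $\eps=\|g-g_0\|_{C^r}$. It is small because $S_r(P)\ge1$. Take
\[
 g^{(k)}=g_0+\sum_{j\le k}\Pi_j(g-g_0).
\]
A trigonometric polynomial of degree at most $2^{j+1}$ is bounded on $U_{2\sigma_j}$ by $C$ times its supremum on $\T^N$. Therefore
\[
 |g^{(k)}-g^{(k-1)}|_{2\sigma_k}\le C\eps\sigma_k^r,\qquad|g^{(k)}-g_0|_{2\sigma_k}\le C\eps .
\]
By \eqref{eq:bounds}, $\Phi_k$ maps $U_{\sigma_k}$ into $U_{2\sigma_k}$, and $|Du_k+J_{u_k}p|<1/4$ for $|p|<1/8$. For such slopes the area integrand is a holomorphic function of the slope and of the entries of a metric near $g_0$. Hence \eqref{eq:input} holds with $\mu_k=C\eps\sigma_k^r\rho_k^{-2}$. By \eqref{eq:rho},
\[
 \sum_k\mu_k\le C\eps S_r(P).
\]
Propositions~\ref{prop:iteration} and~\ref{prop:rigid} now give the foliation, its calibration and both uniqueness statements. Replacing $u$ by $y+u(\cdot+y)$ adds $y$ to its average, so exactly one choice of $y$ makes the average zero.

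If $g$ is smooth, then $\|\Pi_k(g-g_0)\|_\infty$ decreases faster than every power of $2^{-k}$, while $\rho_k\ge2^{-k(r+1)}\rho_0$. So $\mu_k$ may be taken to decrease faster than every power, and $u$ and $\Omega$ are smooth.\qed

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
We use metrics $g=(1+h)^{2/m}g_0$, for which $L_g=(1+h)\cJ$. If $\|h\|_{C^r}$ is small, then $\|g-g_0\|_{C^r}\le C\|h\|_{C^r}$.

\medskip\noindent\emph{Case 1: the sequence $s_k$ is unbounded.}
Here one resonance suffices. Let $\xi\in\Z^N$ have $\xi_Q\ne0$, and let $h=t\cos(2\pi\xi\cdot z)$ with $t>0$ small. Suppose that $\Phi_u(\cF_P)$ is minimal and $\|u\|_{C^1}<\eta$, where $\eta$ is small. Lemma~\ref{lem:noether} with $\psi=u$, together with $\int\divQ u=0$, gives
\[
 \frac12\|Du\|_{L^2}^2\le\int(L_g)_p[u]\cdot J_uDu=\int(L_g[u]-1)\divQ u\le C\eta\bigl(t+\|Du\|_{L^2}^2\bigr).
\]
Hence $\|Du\|_{L^2}^2\le C\eta t$.

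Next take $\varphi=\xi_Q\sin(2\pi\xi\cdot\Phi_u)$ in \eqref{eq:weak}. The Jacobian of $\Phi_u$ is close to one, so $\int\sin^2(2\pi\xi\cdot\Phi_u)\ge1/4$. We obtain
\[
 t|\xi_Q|^2\le C|\xi_Q|\int|Du|\bigl(|\xi_P|+|\xi_Q||Du|\bigr).
\]
Thus $t\le C|\xi_P|^2|\xi_Q|^{-2}+C\eta t$. If $\eta$ is a sufficiently small constant, this gives
\begin{equation}\label{eq:single}
 t\le C|\xi_P|^2|\xi_Q|^{-2}.
\end{equation}
Given a small $\eps>0$, take $t=\eps|\xi|^{-r}$, so that $\|h\|_{C^r}\le C\eps$. By \eqref{eq:bounded}, we can choose $\xi$ with $|\xi|^{r-2}|\xi_P|^2$ arbitrarily small. Then $|\xi_Q|\ge|\xi|/2$, and \eqref{eq:single} fails.

\medskip\noindent\emph{Case 2: the sequence $s_k$ is bounded and $\sum_ks_k=\infty$.}
We first select the scales. Put $\alpha=\min\{1,(r-2)/2\}$. Call $k$ a \emph{peak} if $s_j\le2^{\alpha|j-k|}s_k$ for all $j$. For each $i$, the maximum of $k\mapsto2^{-\alpha|i-k|}s_k$ is attained at a peak $k$, and then $s_i\le2^{-\alpha|i-k|}s_k$. So the sum of $s_k$ over the peaks diverges.

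At a peak $k\ge2$, we have $\sigma_k^r\rho_k^{-2}\le Cs_k$ by \eqref{eq:rho}. Also, $s_{k-1}\le2^\alpha s_k$ forces $\delta(2^k)<\delta(2^{k-1})$. Hence $\delta(2^k)$ is attained at a vector $\xi^k$ with $2^{k-1}<|\xi^k|\le2^k$. Since $|\xi_P^k|\le1$,
\begin{equation}\label{eq:peak}
 \sigma_k^r\,|\xi^k_Q|^2|\xi^k_P|^{-2}\ge\tfrac3{16}s_k .
\end{equation}

Fix a small $\eta>0$, and let $\eps>0$ be arbitrarily small. Choose a finite set $\mathcal N$ of peaks $k\ge2$ with
\[
 \eta\le\eps\sum_{k\in\mathcal N}s_k\le2\eta .
\]
Run the iteration of Section~\ref{sec:normal} with $g^{(k)}=(1+\sum_{j\le k}h_j)^{2/m}g_0$, where
\[
 h_k=a_k'\circ\Phi_k^{-1},\qquad
 a_k'(z)=\begin{cases}\eps\sigma_k^r\cos(2\pi\xi^k\cdot z),&k\in\mathcal N,\\0,&k\notin\mathcal N.\end{cases}
\]
Then $H_k=a_k'\,\cJ(Du_k+J_{u_k}p)$. So \eqref{eq:input} holds with $\mu_k=C\eps s_k$ for $k\in\mathcal N$, and with $\mu_k=0$ otherwise. In particular, $\sum_k\mu_k\le C\eta$.

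The final metric $g$ is real-analytic. By \eqref{eq:bounds} and Cauchy's estimates, $\|\nabla^j\Phi_k^{-1}\|_\infty\le C_j\sigma_k^{1-j}$ for $j\ge1$. Hence $\|\nabla^jh_k\|_\infty\le C_j\eps\sigma_k^{r-j}$, and \eqref{eq:bernstein} gives $\|g-g_0\|_{C^r}\le C\eps$.

We now bound the resulting solution $u$ from below. Since $|Du_k|_{\sigma_k}\le C\eta$, we have
\[
 \vt_{\sigma_k}(a_k-a_k',b_k)\le C\vt_{k-1}^2+C\eta\mu_k .
\]
By \eqref{eq:linear} and \eqref{eq:bounds},
\[
 \sum_k\|\divQ w_k-\divQ\cW(a_k',0)\|_\infty\le C\eta^2 .
\]
For $k\in\mathcal N$, a direct computation gives
\[
 \divQ\cW(a_k',0)(z)=\eps\sigma_k^r\frac{|\xi^k_Q|^2}{|\xi^k_P|^2}\cos(2\pi\xi^k\cdot z).
\]
For $k<n$, let $z_{k,n}=\Phi_{w_{k+1}}\circ\dots\circ\Phi_{w_{n-1}}(0)$. Then $|z_{k,n}|\le C\eta\sigma_k$, so the cosine is at least $1/2$ at $z_{k,n}$. By the chain rule, $J_{u_n}(0)$ is the ordered product of the matrices $I+\partial w_k(z_{k,n})$. Taking traces and using \eqref{eq:peak}, we get for large $n$
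\[
 \divQ u_n(0)\ge\sum_{k<n}\divQ w_k(z_{k,n})-C\eta^2\ge\tfrac3{32}\eta-C\eta^2 .
\]
If $\eta$ is a sufficiently small constant, it follows that $\|\nabla u\|_\infty\ge c\eta$, independently of $\eps$. By Proposition~\ref{prop:rigid}(ii), every solution $u'$ with $\|\nabla u'\|_\infty\le c_0$ has $\|\nabla u'\|_\infty=\|\nabla u\|_\infty$. So $g$ has no solution with $\|u'\|_{C^1}<\min\{c_0,c\eta\}$.\qed

\medskip
In Case 1 the constant $\eta$ depends only on $N$. If $P$ is not Diophantine, that case applies for every $r$. This gives the statement about $C^\infty$-stability in Corollary~\ref{cor:exponent}.

\section{Nonexistence below the critical regularity}\label{sec:nonexistence}

\subsection{Proof of Theorem~\ref{thm:generic}}
The idea of combining conformal perturbations with a Baire argument goes back to Ma\~n\'e's work on minimizing measures \cite{Mane}.

Every homeomorphism of $\T^N$ is homotopic to some $B\in GL(N,\Z)$, and $\tau(BP)=\tau(P)$. As this group is countable, it suffices to consider $\Psi$ homotopic to the identity. Let $\mathcal K_M$ be the set of $C^r$ metrics for which $\cA_g$ has a minimizer that is an $M$-bi-Lipschitz homeomorphism. This set is closed, by the Arzel\`a--Ascoli theorem and lower semicontinuity of area. By Lemma~\ref{lem:meanarea}, it is enough to show that $\mathcal K_M$ has empty interior.

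Suppose that $g$ is an interior point, with such a minimizer $\Psi$. If $r=\infty$, replace $r$ by a finite exponent that defines a neighborhood of $g$ inside $\mathcal K_M$. Then $(1+h)^{2/m}g\in\mathcal K_M$ for all smooth $h$ with $\|h\|_{C^r}$ small. Constants may now depend on $g$ and $M$. By hypothesis there are $\xi\in\Z^N$ for which
\[
 \rho=|\xi_P|/|\xi_Q|
\]
makes $|\xi|^r\rho^2$ arbitrarily small. Put $\nu=\xi_Q/|\xi_Q|^2$.

Fix a small $\kappa>0$. Choose a smooth periodic function $f$ with $f'>-1$ such that $\theta\mapsto\theta+f(\theta)$ sends all of $\R/\Z$, except a set of measure $\kappa$, into $[-\frac18,\frac18]$. Consider the diffeomorphisms
\[
 \psi_\theta(z)=z+f(\xi\cdot z+\theta)\nu .
\]
The Lagrangian $L=L_{\Psi^*g}$ is measurable in $z$, and $L_{pp}$ is bounded for $|p|\le1$. Translating first in $\theta$ and then in $z$, we find
\[
 \int_0^1\cA_g(\Psi\circ\psi_\theta)\,d\theta
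 =\int_0^1\!\int_{\T^N}L\bigl(z,f'(\theta)\,\nu\otimes\xi_P\bigr)\,dz\,d\theta
 \le\cA_g(\Psi)+C_\kappa\rho^2
\]
for small $\rho$. Here the linear term vanishes because $\int f'=0$. Fix a phase $\theta$ with $\cA_g(\Psi\circ\psi_\theta)\le\cA_g(\Psi)+C_\kappa\rho^2$.

The function $\phi=\xi\cdot\Psi^{-1}+\theta$, with values in $\R/\Z$, has Lipschitz constant at most $M|\xi|$. Let $t=\eps|\xi|^{-r}$. Let $h$ be $t$ times the mollification, at scale $1/(8M|\xi|)$, of the indicator function of $\{\phi\notin[-\frac14,\frac14]\}$. Then
\[
 0\le h\le t,\qquad\int h\ge ct,\qquad\|h\|_{C^r}\le C\eps,\qquad h=0\ \text{ where }\phi\in[-\tfrac18,\tfrac18].
\]
Fix $\eps$, independently of $\xi$ and $\kappa$, so that $g'=(1+h)^{2/m}g\in\mathcal K_M$. Let $\Psi'$ be an $M$-bi-Lipschitz minimizer for $g'$.

Since $\Psi'$ has bounded distortion,
\[
 \cA_{g'}(\Psi')\ge\cA_g(\Psi')+c\int h\ge\cA_g(\Psi)+ct .
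\]
On the other hand, $h\circ\Psi\circ\psi_\theta$ vanishes outside a set of measure $\kappa$. Hence
\[
 \cA_{g'}(\Psi')\le\cA_{g'}(\Psi\circ\psi_\theta)\le\cA_g(\Psi)+C_\kappa\rho^2+C\kappa t .
\]
Thus $c\le C_\kappa\rho^2/t+C\kappa$, with $c$ and $C$ independent of $\kappa$ and $\xi$. Choosing first $\kappa$ and then $\xi$ gives a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:gap}}
As in \cite{Bangert,ChengWang}, we use a bump. Choose $\kappa$ with $(r-2)/2<\kappa<1/\tau(Q)$. For small $\sigma>0$, put
\[
 R=\sigma^{-\kappa},\qquad\rho=\sigma/R,\qquad\Lambda=\sigma^{-\eps}.
\]
We fix $\eps\in(0,1)$ with $\tau(Q)(\kappa+\eps)<1-\eps$. By the definition of $\tau(Q)$, for small $\sigma$ no nonzero $k\in\Z^N$ satisfies both $|k_P|\le4\Lambda R$ and $|k_Q|\le4\Lambda\sigma$.

Let $\chi\ge0$ be smooth, even, nonincreasing on $[0,\infty)$ and supported in $(-1,1)$, with $\chi(0)=1$ and $\chi''(0)<0$. Put $W(x,y)=A\chi(|x|)\chi(|y|)$ on $P\oplus Q$. We choose the constant $A$ so large that
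\begin{equation}\label{eq:unstable}
 \int_P\bigl(|D\varphi|^2+A\chi''(0)\chi(|x|)\varphi^2\bigr)\,dx<0\qquad\text{for some }\varphi\in C_c^\infty(P).
\end{equation}
Define
\[
 W_\sigma(x,y)=\sum_{k\in\Z^N}W\Bigl(x-\frac{k_P}R,\,y-\frac{k_Q}\sigma\Bigr),\qquad
 h(z)=\rho^2W_\sigma\Bigl(\frac{z_P}R,\frac{z_Q}\sigma\Bigr),
\]
and $g=(1+h)^{2/m}g_0$. The summands have disjoint supports, so
\[
 \|h\|_{C^r}\le C\rho^2\sigma^{-r}=C\sigma^{2+2\kappa-r}\longrightarrow0 .
\]

Suppose that, for a sequence $\sigma\to0$, there is a minimizing graph $f$ as in the statement. The constant $c_1$ will be chosen below, and we may assume $\rho\le c_1\le1$. The rescaled map $U(x)=f(Rx)/\sigma$ satisfies $U(0)=0$, $|U|\le1/\sigma$ and $\rho|DU|\le c_1$. It minimizes, under compactly supported variations, the integral of
\begin{equation}\label{eq:rescaled}
 \rho^{-2}\bigl(\cJ(\rho DU)-1\bigr)+W_\sigma(x,U)\,\cJ(\rho DU).
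\end{equation}
Let $\langle\cdot\rangle_s$ denote the average over the ball $B_s\subset P$, and put $e(s)=\langle|DU|^2\rangle_s^{1/2}$.

\medskip\noindent\emph{Step 1: decay of the slope.}
Let $s\ge1$ and $\lambda=\min\{\sqrt s,\Lambda\}$. Let $V$ be the harmonic function on $B_s$ with the boundary values of $U$. We compare $U$ with
\[
 V+\gamma y,\qquad\gamma=\min\{1,\operatorname{dist}(\cdot,\partial B_s)/\lambda\},\quad y\in Q,\ |y|\le\lambda,
\]
and average over $y$.

The layer $\{\gamma<1\}$ has relative volume at most $m/\lambda$, and $|D(\gamma y)|\le1$ on it. Outside the layer, the average over $y$ of $W_\sigma(x,V+y)$ is at most $C\lambda^{-q}$. Indeed, for fixed $x$, a ball of radius $\lambda$ in $Q$ meets at most one bump.

We also have $\langle|DV|^\ell\rangle_s\le C_\ell\langle|DU|^\ell\rangle_s$ for $2\le\ell<\infty$, by the Calder\'on--Zygmund estimate on a ball. Moreover,
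\[
 -C|p|^4\le\cJ(p)-1-\tfrac12|p|^2\le C(|p|^4+|p|^{m+4}).
\]
Since $V$ is harmonic, $DV$ is orthogonal in $L^2(B_s)$ to both $D(\gamma y)$ and $D(U-V)$. Minimality therefore yields
\[
 \langle|DU-DV|^2\rangle_s=e(s)^2-\langle|DV|^2\rangle_s\le Cc_1^2e(s)^2+C\lambda^{-1}.
\]
By subharmonicity of $|DV|^2$, we have $\langle|DV|^2\rangle_{s/2}\le e(s)^2$. By the interior gradient estimate, also $\langle|DV|^2\rangle_{s/2}\le C(\sigma s)^{-2}$. Hence
\begin{equation}\label{eq:decay}
 e(s/2)\le\min\{e(s),C(\sigma s)^{-1}\}+Cc_1e(s)+C\lambda^{-1/2}.
\end{equation}

Choose $c_1$ so small that $1+Cc_1\le2^{\eps/8}$. The function $e$ is bounded, so the second entry of the minimum gives $\sup_{s\ge\sigma^{-2}}e(s)\le C\Lambda^{-1/2}$. Now iterate \eqref{eq:decay} downward, using the first entry and $\lambda^{-1/2}\le s^{-1/4}+\Lambda^{-1/2}$. This gives
\begin{equation}\label{eq:slope}
 e(s)\le Cs^{-1/4}+C\sigma^{-\eps/4}\Lambda^{-1/2}=Cs^{-1/4}+C\sigma^{\eps/4}\qquad(s\ge1).
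\end{equation}

\medskip\noindent\emph{Step 2: the limit.}
The Euler--Lagrange system of \eqref{eq:rescaled} has the form
\[
 (1+\rho^2W_\sigma)\,\cJ_{pp}(\rho DU)\,D^2U=O(1).
\]
Its coefficients differ from those of the Laplacian by at most $Cc_1^2$. For small $c_1$, the interior $W^{2,2m}$ estimate, together with \eqref{eq:slope} and $U(0)=0$, bounds $U$ in $C^{1,1/2}_{\rm loc}$. A subsequence converges in $C^1_{\rm loc}$ to a map, again denoted by $U$. It satisfies $U(0)=0$ and $e(s)\le Cs^{-1/4}$. Since $\Lambda\to\infty$, it minimizes
\[
 \cE(U)=\int_P\bigl(\tfrac12|DU|^2+W(x,U)\bigr)\,dx
\]
under compactly supported variations.

Comparison with the harmonic function $V$ now gives $\int_{B_s}|DU-DV|^2\le C$. So $e(s/2)\le e(s)+Cs^{-m/2}$. Since $e(s)\to0$ as $s\to\infty$, we get $e(s)\le Cs^{-m/2}$. Thus $\cE(U)<\infty$.

\medskip\noindent\emph{Step 3: symmetrization.}
There are $y_s\in Q$ with
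\[
 \int_{B_{2s}\setminus B_s}\bigl(|DU|^2+s^{-2}|U-y_s|^2\bigr)\,dx\longrightarrow0\qquad(s\to\infty).
\]
For $m\ge2$ this is Poincar\'e's inequality. For $m=1$ it holds with $y_s=0$, because $U$ is constant on each side of $B_1$.

Choose unit vectors $n_s$ with $y_s=|y_s|n_s$, and put $Z=|U|$. Then $|Zn_s-U|\le2|U-y_s|$. Given $\varphi\in C_c^\infty(P)$, take the competitor $(Z+\varphi)n_s$ on $B_s$ and interpolate to $U$ across the annulus. The energy in the annulus tends to zero. For the scalar functional
\[
 \cE_1(Z)=\int_P\bigl(\tfrac12|DZ|^2+A\chi(|x|)\chi(Z)\bigr)\,dx
\]
we therefore obtain
\[
 \cE_1(Z)\le\cE(U)\le\cE_1(Z+\varphi).
\]
So $Z$ minimizes $\cE_1$, and $\Delta_PZ=A\chi(|x|)\chi'(Z)\le0$. A nonnegative superharmonic function that vanishes at the origin vanishes identically. But $Z=0$ is not a minimizer, by \eqref{eq:unstable}. This contradiction proves the theorem.\qed

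\end{document}
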